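\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title{A Cayley--Hamilton theorem for the powers of tensors\\ with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $A$ is a matrix, then each coordinate of $A^kx$ satisfies a linear recurrence. We prove a nonlinear counterpart for the powers of a tensor under Shao's general product. Using it, we prove the conjecture of Clemente, Donten-Bury, Mazowiecki and Pilipczuk that every sequence defined by a system of rational recurrences is also defined by a single rational recurrence, whose denominator never vanishes along the sequence. The conjecture was stated over $\Q$. We prove it over every field, with a depth that is a computable function of the dimension and degree of the system alone. We also show that the depth and the degree of the recurrence cannot both be bounded in this way, and that computing the recurrence is equivalent to deciding the Skolem problem for polynomial recursive sequences.
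\end{abstract}

\section{Introduction}

Following the papers of Qi [9] and Lim [6], a large part of matrix theory has been extended to tensors. One tool for this is the associative product of tensors introduced by Shao [10]. It gives a meaning to the powers $\A^k$ of a tensor, and it led, for example, to the extension of Wielandt's bound to primitive tensors ([13]). In this paper we apply these powers to a problem on recursive sequences.

A sequence $(u_k)_{k\ge 0}$ can be defined recursively in two ways. It may be the first coordinate of the solution of a system $v_{k+1}=\Phi(v_k)$, or it may be given by a single recurrence
$$u_{k+N}=R(u_k,\dots,u_{k+N-1}).$$
When $\Phi$ and $R$ are linear, the two ways give the same sequences, by the Cayley--Hamilton theorem. When they are polynomial, this is false: Cadilhac et al.\ [3] showed that $k!$ is a counterexample. For rational $\Phi$ and $R$, where division by zero must never occur, the two kinds of sequences are called \emph{rational recursive} and \emph{simple rational recursive} (see Definitions 1.2 and 1.3). Clemente, Donten-Bury, Mazowiecki and Pilipczuk proposed the following conjecture.

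\head{Conjecture 1} ([4]): Every rational recursive sequence over $\Q$ is simple rational recursive.

\medskip
The main result of [4] is a symbolic variant of this conjecture, in which the initial values are independent indeterminates. Its proof shows that the fields $\Q(u_0,\dots,u_k)$ stabilize. A similar use of finitely generated fields goes back to the realization theory of Sontag [11]. The special case of holonomic sequences was treated by Teguia Tabuguia and Worrell [12]. For a general rational recursive sequence, it was known that some nonzero polynomial vanishes on all blocks of consecutive terms of a fixed length ([3], see also [4]). Such a relation need not determine the next term.

The difficulty lies in the denominator. When numbers are substituted for the indeterminates, the denominator of the symbolic recurrence may vanish at some of the indices $k$. The structure of this set of indices is the subject of the dynamical Mordell--Lang conjecture, whose statement fails in positive characteristic (see [1]). We will not need that conjecture. We show by a flatness argument that one block of terms at which a certain polynomial is nonzero determines \emph{all} the later terms, by formulas whose denominators do not vanish at that block. It is then enough that such blocks occur with bounded gaps.

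Shao's product provides the setting for this argument. It replaces a rational system by the powers of one tensor, with no divisions. All the systems of a given size then become specializations of one generic tensor, and the associative law makes the shift of the sequence an endomorphism of one Noetherian ring.

In section 2, we prove a finite list of identities for the generic tensor (Theorem 2.1). They play the role that the Cayley--Hamilton identity plays for the generic matrix.

In section 3, we combine these identities into a single recurrence and prove Conjecture 1 (Theorem 3.2). The result is stronger than the conjecture in two respects: the field is arbitrary, and the depth $N$ does not depend on the coefficients or on the initial values. We also show that the degree of the recurrence cannot be bounded at the same time.

In section 4, we consider the effective form of the conjecture, which was also raised in [4]. We prove that an algorithm for finding the recurrence exists if and only if the Skolem problem for polynomial recursive sequences is decidable. For polynomial automorphisms we give such an algorithm unconditionally.

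\medskip
We now fix the terminology. A tensor $\A=(a_{i_1\cdots i_m})$ of order $m$ and dimension $n$ is an array with subscripts in $[n]=\{1,\dots,n\}$. Its entries may lie in any commutative ring.

\head{Definition 1.1} ([10]): Let $\A$ and $\B$ have dimension $n$ and orders $m\ge 2$ and $l\ge 1$. Their product is the tensor of order $(m-1)(l-1)+1$ with entries
$$(\A\B)_{i\alpha_1\cdots\alpha_{m-1}}=\sum_{i_2,\dots,i_m=1}^n a_{ii_2\cdots i_m}b_{i_2\alpha_1}\cdots b_{i_m\alpha_{m-1}}\qquad (i\in[n],\ \alpha_j\in[n]^{l-1}).$$

In particular, for a vector $x$, the coordinates of $\A x$ are forms of degree $m-1$ in $x$. Every $n$-tuple of such forms arises in this way.

\head{Proposition 1.1} ([10, Theorem 1.1 and Proposition 1.1]): The product is associative. Also $(\lambda\A)\B=\lambda(\A\B)$ and $\A(\lambda\B)=\lambda^{m-1}(\A\B)$ for every scalar $\lambda$.

\medskip
These are polynomial identities with integer coefficients, so they hold over every commutative ring. Taking $\A^0$ to be the identity matrix, we have
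$$\A^j(\A^kx)=\A^{j+k}x\qquad (j,k\ge 0).\eqno(1.1)$$

\head{Definition 1.2} ([4]): Let $K$ be a field. A \emph{system} of dimension $s$ and degree at most $d$ (where $d\ge1$) is a tuple $\Phi=(p_1/q_1,\dots,p_s/q_s)$, where the $p_i$ and $q_i$ are polynomials over $K$ in $s$ variables of degree at most $d$. Suppose that $v_0,v_1,\dots\in K^s$ satisfy $q_i(v_k)\ne0$ and $v_{k+1}=\Phi(v_k)$ for all $i$ and $k$. Then the sequence $u_k=(v_k)_1$ is called \emph{rational recursive}. If all $q_i=1$, it is called \emph{polynomial recursive}.

\head{Definition 1.3}: A \emph{rational recurrence of depth $N$} for a sequence $(u_k)$ in $K$ is a pair of polynomials $F,G\in K[y_0,\dots,y_{N-1}]$ such that
$$G(u_k,\dots,u_{k+N-1})\ne0\quad\mbox{and}\quad u_{k+N}=\frac{F(u_k,\dots,u_{k+N-1})}{G(u_k,\dots,u_{k+N-1})}\qquad\mbox{for all }k\ge0.\eqno(1.2)$$
Its \emph{degree} is $\max(\deg F,\deg G)$. As in [4], a sequence that has a rational recurrence is called \emph{simple rational recursive}.

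\medskip
A simple rational recursive sequence is rational recursive, since we can take $v_k=(u_k,\dots,u_{k+N-1})$. Also, by shifting the variables, the depth of a recurrence can be increased without changing its degree.

\head{Example 1.1}: The system $\Phi(u,t)=(ut,t-1)$ with $v_0=(1,b)\in\Q^2$ gives the falling factorial $u_k=(b)_k=b(b-1)\cdots(b-k+1)$. We have
$$u_ku_{k+2}=u_{k+1}(u_{k+1}-u_k).$$
If $b$ is not a nonnegative integer, this is a rational recurrence with $G=y_0$. Otherwise $u_k=0$ for $k>b$, and a different recurrence is needed.

\head{Definition 1.4}: Let $\A$ be a tensor over $K$ of order $m\ge2$ and dimension $n\ge2$, and let $x\in K^n$. The pair $(\A,x)$ is \emph{admissible} if $(\A^kx)_n\ne0$ for all $k\ge0$. In this case, its \emph{sequence} is
$$u_k=\frac{(\A^kx)_1}{(\A^kx)_n}\qquad(k\ge0).$$

\head{Lemma 1.1}: For each system $\Phi$ of dimension $s$ and degree at most $d$, one can construct a tensor $\A$ of order $sd+1$ and dimension $s+1$ with the following property. Whenever $(v_k)$ is as in Definition 1.2, the pair $(\A,(v_0,1))$ is admissible and its sequence is $(v_k)_1$.

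\head{Proof.} Put $q=q_1\cdots q_s$. The $s+1$ polynomials $p_1q/q_1,\dots,p_sq/q_s,q$ have degree at most $sd$. Homogenize them to degree $sd$ with a new last variable, and let $\A$ be a tensor that gives these forms. Then $\A(v_k,1)=q(v_k)(v_{k+1},1)$. By Proposition 1.1 and induction,
$$\A^k(v_0,1)=\lambda_k(v_k,1),\qquad\mbox{where }\lambda_0=1,\quad\lambda_{k+1}=\lambda_k^{sd}q(v_k)\ne0.$$
Both assertions follow. \qed

\section{The recurrence identities of the generic tensor}

In this section, we study all the admissible pairs of a given order $m\ge2$ and dimension $n\ge2$ at once. We first use the tensor product to construct a ring that parametrizes these pairs. We then prove a lemma on denominators in this ring, and apply it repeatedly to obtain Theorem 2.1.

Let $\T$ be a tensor of order $m$ and dimension $n$, and let $\xi$ be a vector of dimension $n$, all of whose entries are independent indeterminates. We write $\Z[\T]$ and $\Z[\T,\xi]$ for the corresponding polynomial rings. The polynomials $(\T^k\xi)_n$ are nonzero, as one sees by specializing $\T$ to the unit tensor. Put
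$$\Lambda=\Z[\T,\xi]\left[\frac1{(\T^k\xi)_n}:k\ge0\right],\qquad U_k=\frac{(\T^k\xi)_1}{(\T^k\xi)_n}\in\Lambda.$$
The ring $\Lambda$ is a localization of $\Z[\T,\xi]$, so it is a Noetherian domain.

By (1.1), the substitution that fixes $\T$ and replaces $\xi$ by $\T\xi$ sends $\T^k\xi$ to $\T^{k+1}\xi$. So it extends to an endomorphism $\sigma$ of $\Lambda$, and
$$\sigma(U_k)=U_{k+1}.\eqno(2.1)$$
An ideal $I$ of $\Lambda$ is called \emph{stable} if $\sigma(I)\subseteq I$. Sums and radicals of stable ideals are stable.

Let $P_r=\Z[\T][y_0,\dots,y_{r-1}]$ and $P=\bigcup_rP_r$. For $f\in P$, we write $f(U)\in\Lambda$ for the result of substituting $U_j$ for each $y_j$. We write $\sigma f$ for the result of substituting $y_{j+1}$ for each $y_j$. Thus $(\sigma f)(U)=\sigma(f(U))$.

We will use two standard facts. The first is that every subfield of a finitely generated field is finitely generated. The second is Grothendieck's generic freeness lemma.

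\head{Lemma 2.1} ([5, Theorem 14.4]): Let $B$ be a Noetherian domain and let $B'$ be a finitely generated $B$-algebra. Then there is a nonzero $b\in B$ such that $B'[1/b]$ is a free $B[1/b]$-module.

\medskip
The point of the next lemma is that $r$ and $h$ do not depend on $j$.

\head{Lemma 2.2}: Let $I\ne\Lambda$ be a radical ideal. Then there are $r\ge1$ and $h\in P_r$, with $h(U)\notin I$, having the following property. For each prime ideal $\pp\supseteq I$ with $h(U)\notin\pp$ and each $j\ge0$, there are $f,g\in P_r$ such that
$$g(U)\notin\pp\qquad\mbox{and}\qquad g(U)U_j-f(U)\in I.\eqno(2.2)$$

\head{Proof.} Let $D=\Lambda/I$. Let $C_r$ and $C$ be the images of $P_r$ and $P$ in $D$. We also write $U_j$ for the images of $U_j$ in $D$ and its localizations.

\head{Step 1} (the choice of $r$). Since $D$ is reduced and Noetherian, its zero ideal is a finite intersection of prime ideals. Contract these to $C$ and discard the redundant ones. This gives $0=\qq_1\cap\dots\cap\qq_e$ in $C$, where none of the primes $\qq_i$ contains another. Choose
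$$c\in(\qq_2\cap\dots\cap\qq_e)\setminus\qq_1,$$
with $c=1$ if $e=1$. Then $c\,\qq_1=0$, so $C[1/c]=(C/\qq_1)[1/c]$ is a domain.

The fraction field of this domain embeds in the residue field of a prime of $D$. That residue field is generated by the images of the entries of $\T$ and $\xi$. Hence the fraction field of $C[1/c]$ is finitely generated. So we can choose $r\ge 1$ such that $c\in C_r$, and such that the Noetherian domain $B=C_r[1/c]$ has the same fraction field as $C[1/c]$. We have
$$B\subseteq C[1/c]\subseteq D[1/c].$$

\head{Step 2} (the choice of $h$). Let $B'$ be the $B$-subalgebra of $D[1/c]$ generated by the images of $\xi_1,\dots,\xi_n$. It contains the image of $\Z[\T,\xi]$, so $D[1/c]$ is a localization of $B'$. Take $b$ as in Lemma 2.1. After multiplying by a power of $c$, we may assume that $b$ comes from an element of $C_r$, which we also call $b$. Choose $h\in P_r$ with image $bc$ in $C_r$. Since $bc\ne0$ in $B$, we have $h(U)\notin I$. The ring $E=D[1/(bc)]$ is a localization of $B'[1/b]$, and so it is flat over $B$.

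\head{Step 3} (the denominators of $U_j$). Fix $j$. By Step 1, there are $f_0,g_0\in B$ with $g_0\ne0$ and $g_0U_j=f_0$ in $C[1/c]$. Since $C[1/c]$ is a domain, the ideal
$$\dd=\{g\in B: gU_j\in B\}$$
is equal to $\{g\in B:gf_0\in g_0B\}$. Thus we have an exact sequence
$$0\longrightarrow\dd\longrightarrow B\stackrel{f_0}{\longrightarrow}B/g_0B.$$
By flatness, $\dd E$ is the kernel of the map $E\to E/g_0E$ given by multiplication by $f_0$. This map is zero, because $f_0=g_0U_j$ and $U_j\in E$. Therefore $\dd E=E$.

Now let $\pp\supseteq I$ be a prime with $h(U)\notin\pp$. Then $\pp E$ is a proper ideal of $E$, so some $g\in\dd$ has its image outside $\pp E$. Put $f=gU_j\in B$. After multiplying $f$ and $g$ by a sufficiently large power of $c$, both come from $C_r$, and the equation $gU_j=f$ holds already in $C$. As $c$ is a unit of $E$, the image of $g$ is still outside $\pp E$. Lifting $f$ and $g$ to $P_r$ gives (2.2). \qed

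\medskip
We can now prove the main result of this section. Note that all its data are defined over $\Z$ and depend only on $n$ and $m$.

\head{Theorem 2.1 (The recurrence identities)}: There are integers $N,\ell\ge1$, finite sets
$$\emptyset=W_0\subseteq W_1\subseteq\dots\subseteq W_\ell\subseteq P_N,$$
and finite sets $S_0,\dots,S_{\ell-1}\subseteq P_N\times P_N$ with the following properties. Here $I_i$ denotes the radical of the ideal of $\Lambda$ generated by the elements $w(U)$, $w\in W_i$.

\smallskip\noindent (1). Each $I_i$ is stable, and $I_\ell=\Lambda$.

\smallskip\noindent (2). For $i<\ell$ and $(f,g)\in S_i$, we have $g(U)U_N-f(U)\in I_i$.

\smallskip\noindent (3). For $i<\ell$, the ideal $I_{i+1}$ is contained in the radical of the ideal generated by $I_i$ and the elements $g(U)$, $(f,g)\in S_i$.

\smallskip\noindent Furthermore, such data can be computed from $n$ and $m$.

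\head{Proof.} We start with $W_0=\emptyset$ and $I_0=0$. Suppose that $W_i\subseteq P$ has been constructed, and that $I_i$ is stable and different from $\Lambda$. Let $r_i$ and $h_i$ be given by Lemma 2.2 for $I_i$. The ideal generated by all the elements $\sigma^t(h_i(U))$, $t\ge0$, is stable. Since $\Lambda$ is Noetherian, it is generated by those with $t\le t_i$, for some $t_i$. Put
$$W_{i+1}=W_i\cup\{\sigma^th_i:0\le t\le t_i\}.$$
Then $I_{i+1}$ is stable. It strictly contains $I_i$, since $h_i(U)\notin I_i$. So the construction ends with $I_\ell=\Lambda$ for some $\ell$, which gives (1). Put $N=\max_{i<\ell}(r_i+t_i)$. Then $W_\ell\subseteq P_N$.

For $i<\ell$, consider the ideal
$$J_i=\{g\in P_N:\ g(U)U_N-f(U)\in I_i\mbox{ for some }f\in P_N\}$$
of the Noetherian ring $P_N$. Choose finitely many generators $g$ of $J_i$ and one corresponding $f$ for each, and let $S_i$ be the set of these pairs. Then (2) holds.

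For (3), let $\pp$ be a prime that contains $I_i$ but not $I_{i+1}$. It suffices to find an element of $J_i$ whose value at $U$ is outside $\pp$. By the definition of $W_{i+1}$, there is $t\le t_i$ with $\sigma^t(h_i(U))\notin\pp$. The prime $\pp'=(\sigma^t)^{-1}(\pp)$ contains $I_i$, because $I_i$ is stable, and it does not contain $h_i(U)$. Applying Lemma 2.2 to $\pp'$ and $j=N-t$, we obtain $f,g\in P_{r_i}$ with
$$g(U)\notin\pp',\qquad g(U)U_{N-t}-f(U)\in I_i.$$
Applying $\sigma^t$ and using (2.1), we get
$$(\sigma^tg)(U)\notin\pp,\qquad(\sigma^tg)(U)\,U_N-(\sigma^tf)(U)\in I_i.$$
Both $\sigma^tf$ and $\sigma^tg$ belong to $P_{r_i+t}\subseteq P_N$. So $\sigma^tg$ is the required element of $J_i$.

Finally, for given data, the conditions (1)--(3) can be checked on the generators $w(U)$. So they amount to finitely many statements that a given element of $\Lambda$ lies in the radical of an ideal with given generators. Each true statement of this kind is witnessed by an identity $\alpha^e=\sum\beta_j\gamma_j$ in $\Lambda$, where the $\gamma_j$ are the generators. The elements of $\Lambda$ can be enumerated, and such an identity can be verified in $\Q(\T,\xi)$. An exhaustive search through all data and witnesses therefore terminates with data satisfying (1)--(3). \qed

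\medskip
From now on we fix the data found by this search, and write $N(n,m)$ for their integer $N$.

\section{Applications in the study of rational recursive sequences}

Theorem 2.1 gives several formulas for the next term of a sequence, and the formula that applies may change with $k$. In this section, we combine them into one formula and deduce Conjecture 1. We then show that the degree of this formula must be allowed to depend on the initial values.

We need the following well-known substitute for a sum of squares.

\head{Lemma 3.1}: Let $K$ be a finitely generated field and let $e\ge1$. Then there is a polynomial $Q_e\in K[t_1,\dots,t_e]$ whose set of zeros in $K^e$ is $\{0\}$.

\head{Proof.} The elements of $K$ that are algebraic over the prime field form a finite extension of that field. So $K$ is not algebraically closed. Take a monic polynomial in one variable, of degree at least two, with no root in $K$, and let $Q_2$ be its homogenization. Put $Q_1=t_1$ and $Q_{e+1}=Q_2(Q_e,t_{e+1})$. \qed

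\head{Theorem 3.1}: Let $(\A,x)$ be an admissible pair of order $m$ and dimension $n$ over any field $K$. Then its sequence has a rational recurrence of depth $N(n,m)$.

\head{Proof.} We replace $K$ by the subfield generated by the entries of $\A$ and $x$, so that $K$ is finitely generated. Write $N=N(n,m)$ and
$$z_k=(u_k,\dots,u_{k+N-1})\in K^N.$$
By substituting $\A$ for $\T$, we regard the elements of $P_N$ as polynomials over $K$.

Since the pair is admissible, there is a homomorphism $\varphi:\Lambda\to K$ that sends $(\T,\xi)$ to $(\A,x)$. Put $\varphi_k=\varphi\circ\sigma^k$. By (2.1),
$$\varphi_k(U_N)=u_{k+N},\qquad\varphi_k(f(U))=f(z_k)\quad(f\in P_N).$$
Define the \emph{level} of $k$ to be the largest $i$ such that every element of $W_i$ vanishes at $z_k$. Equivalently, it is the largest $i$ with $I_i\subseteq\ker\varphi_k$. By (1) of Theorem 2.1, the level is less than $\ell$ and is a nondecreasing function of $k$. By (2) and (3), if $k$ has level $i$, then
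$$g(z_k)u_{k+N}=f(z_k)\ \mbox{ for all }(f,g)\in S_i,\qquad g(z_k)\ne0\ \mbox{ for some }(f,g)\in S_i.\eqno(3.1)$$
The level of $k$ depends only on the point $z_k$. So (3.1) shows that $u_{k+N}$ also depends only on $z_k$, and we may write $u_{k+N}=\theta(z_k)$.

Now let $i$ be the largest level that occurs, and let $k_0$ be the first index of level $i$. Then all $k\ge k_0$ have level $i$. Put $Z=\{z_k:k<k_0\}$. For each $z\in Z$, some $w\in W_i$ satisfies $w(z)\ne0$, whereas $w(z_k)=0$ for all $k\ge k_0$. Multiply $w/w(z)$ by a polynomial that is $1$ at $z$ and $0$ at the other points of the finite set $Z$. This gives a polynomial $\delta_z$ such that, for all $k\ge0$,
$$\delta_z(z_k)=\left\{\begin{array}{ll}1&\mbox{if }z_k=z,\\0&\mbox{otherwise.}\end{array}\right.$$
Let $(f_1,g_1),\dots,(f_e,g_e)$ be the list consisting of the pairs
$$\Big(f+\sum_{z\in Z}\big(g(z)\theta(z)-f(z)\big)\delta_z,\ \ g\Big)\quad\mbox{for }(f,g)\in S_i,\qquad\big(\theta(z)\delta_z,\ \delta_z\big)\quad\mbox{for }z\in Z.$$
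Then we have
$$g_j(z_k)u_{k+N}=f_j(z_k)\qquad(1\le j\le e,\ k\ge0).\eqno(3.2)$$
Indeed, for $k\ge k_0$ all the $\delta_z$ vanish at $z_k$, and (3.2) follows from (3.1). For $k<k_0$ it follows directly from the values of the $\delta_z$. Moreover, $g_1,\dots,g_e$ have no common zero among the points $z_k$. This follows from (3.1) if $k\ge k_0$, and from $\delta_{z_k}(z_k)=1$ if $k<k_0$.

Take $Q_e$ from Lemma 3.1. Since $Q_e(0)=0$, we can write $Q_e=\sum_{j=1}^et_jL_j$ with polynomials $L_j$. Define
$$G=Q_e(g_1,\dots,g_e),\qquad F=\sum_{j=1}^ef_j\,L_j(g_1,\dots,g_e).$$
Then $G(z_k)\ne0$ for every $k\ge0$, and $G(z_k)u_{k+N}=F(z_k)$ by (3.2). This is (1.2). \qed

\medskip
Combining Theorem 3.1 with Lemma 1.1, we obtain our main result.

\head{Theorem 3.2}: Over any field, a sequence defined by a rational system of dimension $s$ and degree at most $d$ has a rational recurrence of depth $N(s+1,sd+1)$. Hence the rational recursive sequences are exactly the simple rational recursive sequences. In particular, Conjecture 1 is true. \qed

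\medskip
As a consequence, the closure properties of systems pass to single recurrences.

\head{Corollary 3.1}: Let $(u_k)$ and $(u'_k)$ be simple rational recursive. Then so are the sequences
$$u_k+u'_k,\qquad u_ku'_k,\qquad\sum_{j<k}u_j,\qquad\prod_{j<k}u_j,\qquad u_{ak+b}\quad(a\ge1,\ b\ge0).$$

\head{Proof.} For each of the first four, put systems for $u$ and $u'$ side by side, add one coordinate for the new sequence, and apply Theorem 3.2. For the last, let $u$ be the sequence of $(\A,x)$. By the associative law, $(u_{ak+b})$ is the sequence of the admissible pair $(\A^a,\A^bx)$, so Theorem 3.1 applies. \qed

\medskip
The degree of the recurrence constructed in Theorem 3.1 depends on the index $k_0$. The following result shows that some such dependence is unavoidable, even for one fixed quadratic system of dimension two.

\head{Proposition 3.1}: For all positive integers $N$ and $e$ there is $b_0$ such that, for every integer $b\ge b_0$, the sequence $u_k=(b)_k$ of Example 1.1 has no rational recurrence over $\Q$ of depth at most $N$ and degree at most $e$.

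\head{Proof.} Consider the functions
$$t\mapsto t^i/(t!)^j\qquad(0\le i\le N(e+1),\ 0\le j\le e+1)$$
on the nonnegative integers. The ratio of any two of them tends to $0$ or $\infty$, so they are linearly independent. As they are finite in number, they are already linearly independent on $\{0,\dots,b_0\}$ for some $b_0$.

Let $b\ge b_0$, and suppose that $(F,G)$ is a recurrence of the stated kind. We may assume that its depth is $N$. Since $u_k=0$ for $k>b$, we have $G(0)\ne0$. Write $Gy_N-F=\sum_{j=0}^{e+1}H_j$, where $H_j$ is homogeneous of degree $j$. For $0\le k\le b$ and $t=b-k$, we have $u_k=b!/t!$ and $u_{k+i}=u_k\,(t)_i$. Hence
$$\sum_{j=0}^{e+1}\frac{(b!)^j}{(t!)^j}\,H_j\big((t)_0,\dots,(t)_N\big)=0\qquad(t=0,\dots,b).$$
By the choice of $b_0$, each $H_j((t)_0,\dots,(t)_N)$ is the zero polynomial in $t$. But for $j=1$, its coefficient of $t^N$ is $G(0)$, a contradiction. \qed

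\section{Applications in the study of the Skolem problem}

In [4], an effective form of Conjecture 1 was suggested as a way to test identities between polynomial recursive sequences. By Theorems 2.1 and 3.2, a valid depth can always be computed. In this section, we determine how hard it is to compute the recurrence itself. All sequences are over $\Q$, and each is given by a system and an initial vector.

The \emph{Skolem problem} for a class of sequences asks whether a given sequence of the class has a zero term. Its decidability is a long-standing question already for linear recurrence sequences (see [7] for a recent conditional result). The proof below uses partial products to turn one zero into a tail of zeros. This device was used by M\"ullner, Moosbrugger and Kov\'acs [8] to prove the Skolem-hardness of problems on polynomial loops.

\head{Theorem 4.1}: The following three statements are equivalent.

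\smallskip\noindent (1). The Skolem problem for polynomial recursive sequences is decidable.

\smallskip\noindent (2). There is an algorithm that finds a rational recurrence for any given rational recursive sequence. (The input is assumed to satisfy Definition 1.2.)

\smallskip\noindent (3). There is an algorithm that finds a rational recurrence for any given polynomial recursive sequence.

\head{Proof.} (1)$\Rightarrow$(2). Construct $(\A,x)$ by Lemma 1.1, and enumerate all the triples $(N,F,G)$. By Theorem 3.2, it suffices to decide whether a given triple satisfies (1.2). Multiply the two numbers
$$G(u_k,\dots,u_{k+N-1}),\qquad G(u_k,\dots,u_{k+N-1})u_{k+N}-F(u_k,\dots,u_{k+N-1})$$
by a fixed, sufficiently large power of the nonzero number $\prod_{i=0}^N(\A^{k+i}x)_n$. By (1.1), the results are $p(\A^kx)$ and $p'(\A^kx)$, for polynomials $p$ and $p'$ that we can compute. The sequence $p(\A^kx)$ is polynomial recursive, so by (1) we can decide whether it has a zero term.

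Whether $p'(\A^kx)=0$ for all $k$ is decided by the usual ideal chain argument (see [2]). Namely, find the first $j$ for which $p'(\A^j\xi)$ lies in the ideal of $\Q[\xi]$ generated by the $p'(\A^i\xi)$ with $i<j$. Substituting $\A\xi$ for $\xi$ repeatedly, we see that this ideal contains every $p'(\A^k\xi)$. So only the indices $k<j$ need to be checked.

\smallskip
(2)$\Rightarrow$(3) is obvious.

\smallskip
(3)$\Rightarrow$(1). Given a polynomial recursive sequence, construct its pair $(\A,x)$, of dimension $n$, by Lemma 1.1. By Proposition 1.1, multiplying $\A$ and $x$ by nonzero integers multiplies each $\A^kx$ by a nonzero scalar. So we may assume that $\A$ and $x$ have integer entries. Our task is to decide whether one of the integers $w_k=(\A^kx)_1$ is zero.

Let $\Gamma$ consist of $1$ and the first $n+2$ primes. For $c\in\Gamma$, define a polynomial recursive sequence by
$$u^{(c)}_0=1,\qquad u^{(c)}_{k+1}=c\,(k+1)\,w_k\,u^{(c)}_k.$$
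Use (3) to find a rational recurrence $(F_c,G_c)$ for it. It suffices to prove that
$$w_k=0\mbox{ for some }k\quad\Longleftrightarrow\quad G_c(0)\ne0\mbox{ for all }c\in\Gamma.\eqno(4.1)$$
If some $w_k=0$, then every $u^{(c)}$ is eventually zero, and so $G_c(0)\ne0$ by (1.2).

Now assume that all $w_k\ne0$. In the ring of all sequences of rational numbers, choose a maximal ideal containing the sequences of finite support, and let $L$ be the residue field. A sequence with only finitely many zero terms is invertible modulo the sequences of finite support, so its class in $L$ is nonzero. Let $M\subseteq L$ be the subfield generated by the classes of the $n+1$ sequences $k,(\A^kx)_1,\dots,(\A^kx)_n$. Its transcendence degree over $\Q$ is at most $n+1$.

The classes of the $n+2$ sequences $c^k=u^{(c)}_k/u^{(1)}_k$, for $c\in\Gamma\setminus\{1\}$, are algebraically independent over $\Q$. Indeed, a nonzero polynomial in these sequences is a nontrivial linear combination of the $k$-th powers of distinct positive integers, so it is nonzero for all large $k$. It follows that, for some $c\in\Gamma$, the class of $u=u^{(c)}$ is transcendental over $M$.

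Let $N$ be the depth of $(F_c,G_c)$, and put $\rho_i(k)=u_{k+i}/u_k$ for $0\le i\le N$. By (1.1), each $\rho_i(k)$ is a polynomial in $k$ and the coordinates of $\A^kx$. So the class of $\rho_i$ lies in $M$. Write $G_cy_N-F_c=\sum_jH_j$, where $H_j$ is homogeneous of degree $j$. The recurrence gives
$$\sum_jH_j(\rho_0,\dots,\rho_N)\,u^j=0\qquad\mbox{in }L.$$
Since $u$ is transcendental over $M$, we obtain $H_1(\rho_0,\dots,\rho_N)=0$ in $L$. Thus there are rational constants $b_i$ such that
$$G_c(0)\rho_N(k)+\sum_{i<N}b_i\rho_i(k)=0\qquad\mbox{for infinitely many }k.$$
As the $w_k$ are nonzero integers, we have $|\rho_{i+1}(k)|\ge(k+1)|\rho_i(k)|>0$. Dividing by $\rho_N(k)$ and letting $k$ tend to infinity, we get $G_c(0)=0$. This proves (4.1). \qed

\medskip
Since linear recurrence sequences are polynomial recursive, we have the following consequence.

\head{Corollary 4.1}: An algorithm that converts polynomial systems into rational recurrences would decide the Skolem problem for linear recurrence sequences over $\Q$. \qed

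\medskip
Over $\Q$, the only step in the proof of Theorem 3.1 that is not effective is finding the largest level that occurs. For an invertible system this step is not needed.

\head{Theorem 4.2}: Let $\Phi$ be a polynomial system over $\Q$ of dimension $s$ and degree at most $d$, and suppose that $\Phi$ has a polynomial inverse. Then a rational recurrence for $u_k=(\Phi^k(v_0))_1$ can be computed from $\Phi$ and $v_0\in\Q^s$. Both its depth and its degree are bounded by computable functions of $s$ and $d$.

\head{Proof.} Take $\A$ from Lemma 1.1, and use the notation of the proof of Theorem 3.1. Let $X_i$ be the set of $v\in\Q^s$ such that every element of $W_i$ vanishes at the point
$$\big((v)_1,(\Phi(v))_1,\dots,(\Phi^{N-1}(v))_1\big).$$
This set is Zariski closed in $\Q^s$. Since the level is nondecreasing along every orbit, we have $\Phi(X_i)\subseteq X_i$. Now $\Phi$ is a homeomorphism, so the sets $\Phi^k(X_i)$ form a descending chain of closed sets. This chain stabilizes, and as $\Phi$ is bijective, it follows that $\Phi(X_i)=X_i$. So $v\in X_i$ if and only if $\Phi(v)\in X_i$.

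Therefore every index has the same level $i$ as the index $0$, and this level can be computed. By (3.1), the polynomials
$$F=\sum_{(f,g)\in S_i}fg,\qquad G=\sum_{(f,g)\in S_i}g^2$$
satisfy (1.2). The bounds follow because the data of Theorem 2.1 are computed from $n=s+1$ and $m=sd+1$ alone. \qed

\head{Remark 4.1}: Two questions are left open. We do not know whether the equivalent statements of Theorem 4.1 are true. Also, although $N(n,m)$ is computable, our proof gives no explicit estimate for it.

\end{document}
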